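# The density filtration and the number of balanced graphs

Claude

*Autonomous unpublished manuscript*

Erdős and Rényi [ER] called a graph with $n$ vertices and $m$ edges *balanced* if none of its subgraphs has more than $m/n$ edges per vertex. It is *strictly balanced* if every proper subgraph has fewer. Let $B(n,m)$ and $B^*(n,m)$ be the numbers of such graphs on $[n]=\{1,\dots,n\}$, and let $M(n;c)$ be the number of graphs on $[n]$ of maximum average degree at most $2c$.

Balanced graphs exist whenever $n-1\le m\le\binom n2$ ([GRR], [RV]). Balogh, Bollobás and Weinreich [BBW] showed that $M(n;c)=n^{(c+o(1))n}$ for $c>1$. Large families of strictly balanced graphs were built in [BCLSS] for use in graph matching. The sharpest bound that we know of is due to Hershko and Zhukovskii [HZ]: for even $n$ and $m/n$ in a compact subset of $(1,\infty)$, it gives $B^*(n,m)\ge n^m\exp(-O(n))$. As there are $n^m\exp(O(n))$ graphs altogether, these results leave open the exponential order of the proportion of sparse graphs which are balanced. The frequency of balanced graphs has been examined by computer in [HH].

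Here we give closed formulas for the three numbers and determine their exponential order. We prove that
$$B(n,m)=n^m\exp\bigl(s(m/n)\,n+o(n)\bigr),\qquad M(n;c)=n^{cn}\exp\bigl(s(c)\,n+o(n)\bigr)$$
in the same range of densities, and that $B^*$ is given by the right limit of $s$. The function $s$ is defined by a fixed point equation for a measure on $[0,1]$. It is continuous at the irrational numbers and jumps downwards at every rational number. We make no claim about the subexponential factors.

The starting point is a recursion of Harder–Narasimhan type for graphs. The alternating sum which solves it has the same shape as those found for bundles on a curve ([Za], [LR]) and for quiver representations ([Re]). Its terms cancel too much to be estimated, so for the asymptotics we evaluate the recursion on a random graph. In the same way, connected graphs can be counted through the giant component (cf. [CMS]). For random graphs we rely on the theorem of Anantharam and Salez [AS]. The new steps are a scaling argument, which computes the weight of what lies outside the densest part, and a procedure for repairing graphs which are almost balanced.

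Section 1 contains the recursion and the closed formulas. The function $s$ is defined in section 2. Almost balanced graphs are counted in section 3 and repaired in section 4. The main theorem is proved in section 5, and section 6 treats integral densities.

## 1. An inversion formula.

All graphs are simple and labelled. For a set $S$ of vertices of a graph $G=(V,E)$, we denote by $e(S)$ the number of edges inside $S$ and by $e^*(S)$ the number of edges meeting $S$. The function $e$ is supermodular and $e^*$ is submodular. We set
$$\varrho(G)=\max_{S\ne\emptyset}e(S)/|S| ,$$
which is half the maximum average degree. If $|E|=\gamma|V|$, then $G$ is balanced if and only if $\varrho(G)\le\gamma$, or equivalently $e^*(S)\ge\gamma|S|$ for all $S$.

Fix $t>0$ and put $f(S)=e(S)-t|S|$. The maximizers of $f$ are closed under union and intersection. Let $T_t(G)$ be the largest one. As $t$ varies, these sets form the *density filtration* of $G$.

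A *head* is a graph in which $e^*(S)\ge t|S|$ for all $S$. A *tail* of size $(k,l)$ is a graph on $K\sqcup L$, where $|K|=k$ and $|L|=l$, with no edge inside $K$ and with $e(K\cup S)<t|S|$ for all non-empty $S\subset L$.

**LEMMA 1.1.** — *We have $T=T_t(G)$ if and only if $G[T]$ is a head and the remaining edges form a tail with $K=T$.*

*Proof:* The conditions say that $f(S)\le f(T)$ for $S\subset T$ and $f(S)<f(T)$ for $S\supsetneq T$. They are clearly necessary. If they hold, then for every $S$
$$f(S)\le f(S\cap T)+f(S\cup T)-f(T)\le f(T),$$
and the last inequality is strict unless $S\subset T$. □

Let $U(k,y)$ and $R(k,l,y)$ be the sums of $y^{|E|}$ over the heads on $[k]$ and over the tails of size $(k,l)$. Lemma 1.1 gives the recursion
$$(1+y)^{\binom n2}=\sum_{k=0}^n\binom nk\,U(k,y)\,R(k,n-k,y).\tag{1}$$

**LEMMA 1.2** (cf. [Re]). — *The sum of $(-1)^j$ over all chains $S_1\subsetneq\dots\subsetneq S_j$, $j\ge0$, of sets with $f(S_i)>0$ equals $1$ if $\varrho(G)\le t$, and $0$ otherwise.*

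*Proof:* In the first case only the empty chain occurs. In the second, the poset $\{S:f(S)>0\}$ contains $T=T_t(G)$. With $S$ it contains $S\cap T$, because
$$f(S\cap T)\ge f(S)+f(T)-f(S\cup T)\ge f(S).$$
The inclusions $S\supset S\cap T\subset T$ show that its order complex is contractible ([Qu], §1). Its reduced Euler characteristic therefore vanishes. □

**THEOREM 1.3.** — *Let $c>0$ and $m\le cn$. The number of graphs on $[n]$ with $m$ edges and $\varrho\le c$ is*
$$n!\sum_{j\ge1}(-1)^{j-1}\sum\ \prod_{i=1}^j\frac1{(n_i-n_{i-1})!}\binom{\binom{n_i}2-\binom{n_{i-1}}2}{m_i-m_{i-1}},$$
*where the inner sum is over $0=n_0<\dots<n_j=n$ and $0=m_0\le\dots\le m_j=m$ with $m_i>cn_i$ for $0<i<j$. For $c=m/n$ this number is $B(n,m)$.*

*Let $D(n)$ be the same expression with $m=cn$ and with the conditions $m_i\ge cn_i$. Then, summing over the $n\ge1$ for which $cn$ is an integer,*
$$\sum_nB^*(n,cn)\frac{x^n}{n!}=-\log\Bigl(1-\sum_nD(n)\frac{x^n}{n!}\Bigr).$$

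*Proof:* The product, multiplied by $n!$, counts the graphs equipped with a chain of sets $S_i$ such that $|S_i|=n_i$ and $e(S_i)=m_i$. The first formula follows by summing lemma 1.2 over $G$, with $t=c$.

For the second, the chains lie in the poset of non-empty proper sets with $f\ge0$. If $G$ is not balanced, this poset is contractible as before: $S\cap T$ cannot be empty, since $S\cup T$ would be a larger maximizer. So $G$ contributes $0$ to $D(n)$.

If $G$ is balanced, the sets with $f=0$ form a distributive lattice, and $G$ contributes $-\mu(\emptyset,V)$, where $\mu$ is its Möbius function. This vanishes unless the atoms cover $V$. That happens exactly when $G$ is a disjoint union of, say, $r$ strictly balanced graphs of density $c$, and the contribution is then $(-1)^{r-1}$. We conclude by the exponential formula. □

For example, $B(5,6)=210-5(6\cdot4+1)=85$. Being sums over paths, these expressions can be evaluated with $O(n^2m^2)$ arithmetic operations.

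## 2. Loads on the Poisson tree.

An *allocation* $\theta$ divides each edge $uv$ into a share $\theta(u,v)\in[0,1]$ for $v$ and a share $\theta(v,u)=1-\theta(u,v)$ for $u$. The *load* $\ell(v)$ is the sum of the shares of $v$. We call $\theta$ an *equilibrium* if $\ell(u)<\ell(v)$ implies $\theta(u,v)=0$. This notion is due to Hajek [Ha].

On a finite graph, any allocation minimizing $\sum\ell(v)^2$ is an equilibrium. The set $\{\ell\ge t\}$ receives nothing from the edges leaving it. Summing loads therefore shows that it satisfies the conditions of lemma 1.1, so that
$$T_t(G)=\{v:\ell(v)\ge t\}.$$

Consider the Galton–Watson tree with root $o$ and Poisson offspring of mean $\lambda$. It is the local limit of $G(n,p)$ when $np\to\lambda$. It satisfies the mass transport principle
$$\mathbb E\sum_{u\sim o}F(u,o)=\mathbb E\sum_{u\sim o}F(o,u).$$
Let $[x]_0^1$ be the point of $[0,1]$ closest to $x$. A law $Q$ on $[0,1]$ is a *fixed point for $(\lambda,t)$* if it is the law of $[1-t+\xi_1+\dots+\xi_D]_0^1$, where $D$ is Poisson of mean $\lambda$, the $\xi_i$ have law $Q$, and all are independent.

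**THEOREM 2.1** (Anantharam–Salez; Ding–Du). —

(i) *There is a measurable function $\Theta$ of the tree and an oriented edge, invariant under isomorphism, which is almost surely an equilibrium.* We write $\ell$ for its load and $\bar\varrho(\lambda)$ for the essential supremum of $\ell(o)$.

(ii) *For every $t$, the maximum being over the fixed points for $(\lambda,t)$,*
$$\mathbb E(\ell(o)-t)_+=\max_Q\Bigl(\frac\lambda2\,\mathbb P(\xi_1+\xi_2>1)-t\,\mathbb P(\xi_1+\dots+\xi_D>t)\Bigr).$$

(iii) *If $np\to\lambda$, then $\varrho(G(n,p))\to\bar\varrho(\lambda)$ in probability. The function $\bar\varrho$ equals $1$ on $(0,1]$ and is an increasing homeomorphism of $[1,\infty)$.*

*Proof:* See [AS], Theorems 1–3, and [DD], §2.1. □

Fix $c>1$ and let $\lambda=\bar\varrho^{-1}(c)$. For $t\le c$ we set
$$w_t=\mathbb P(\ell(o)\ge t),\qquad \alpha_t=\mathbb E[\ell(o);\ \ell(o)\ge t],\qquad \beta_t=\mathbb E\bigl[\#\{u\sim o:\ell(u)<t\};\ \ell(o)\ge t\bigr].$$
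By mass transport,
$$2\alpha_t=\mathbb E\bigl[\#\{u\sim o:\ell(u)\ge t\};\ \ell(o)\ge t\bigr].$$
Put $w=w_c$ and $\beta=\beta_c$. As $t\uparrow c$, the triple $(w_t,\alpha_t,\beta_t)$ tends to $(w,cw,\beta)$.

**LEMMA 2.2.** — *Suppose that $t\in(1,c)$ is not an atom of $\ell(o)$. Let $G=G(n,p)$ with $np\to\lambda$, and $T=T_t(G)$. Then, in probability,*
$$|T|/n\to w_t,\qquad e(T)/n\to\alpha_t,\qquad (e^*(T)-e(T))/n\to\beta_t .$$
*Moreover, $w$ is bounded away from $0$ when $c$ stays in a compact subset of $(1,\infty)$.*

*Proof:* Let $\Theta_r$ be the conditional expectation of $\Theta$ given the $r$-neighbourhood of the edge. It is an allocation, and it tends to $\Theta$ almost surely. Apply this rule to $G$, using shares $1/2$ where the neighbourhood is not a tree. We get an allocation $\theta_r$ with loads $\ell_r$. If $\theta$ is an equilibrium on $G$, with loads $\ell_G$, then
$$\sum_v(\ell_r-\ell_G)(v)^2=\sum_{uv\in E}(\theta_r-\theta)(u,v)\bigl(\ell_r(v)-\ell_r(u)-\ell_G(v)+\ell_G(u)\bigr).$$
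The equilibrium condition gives $(\theta_r-\theta)(u,v)(\ell_G(v)-\ell_G(u))\ge0$. Hence
$$\frac1n\sum_v(\ell_r-\ell_G)(v)^2\le\frac1n\sum_v\sum_{u\sim v}\theta_r(u,v)\,(\ell_r(v)-\ell_r(u))_+ .$$
The right side is the average of a local function bounded by $\deg(v)^2$. It converges in probability to the corresponding expectation on the tree, which tends to $0$ as $r\to\infty$ by dominated convergence.

Since $t$ is not an atom, it follows that with high probability $T$ and $\{\ell_r\ge t\}$ differ in at most $\delta_rn$ vertices, where $\delta_r\to0$. By the Cauchy–Schwarz inequality these vertices meet $O(\delta_r^{1/2}n)$ edges. The three statistics of $\{\ell_r\ge t\}$ are local averages, and their limits tend to $w_t,\alpha_t,\beta_t$ as $r\to\infty$. This proves the first assertion.

For $\lambda$ bounded and $t_0>1$, a first moment bound gives $w_0>0$ such that, with high probability, no non-empty set of at most $w_0n$ vertices has $e(S)\ge t_0|S|$ (see [DD], §2.1). By theorem 2.1 (iii), $T$ is non-empty with high probability. So $w_t\ge w_0$ for $t_0\le t<c$, and $w\ge w_0$. □

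We can now define $s$. For a finite measure $\nu$ on $[0,1]$, let $N$ and $\Sigma$ be the number and the sum of the points of a Poisson process of intensity $\nu$. A pair $(\lambda',\nu)$ with $\lambda'>0$ and $\nu(\{1\})>0$ is a *solution of density $c$* if
$$\nu([x,1])=\lambda'\,\mathbb P(\Sigma\ge c-1+x)\qquad(0\le x\le1)\tag{2}$$
and
$$\mathbb E[N\mid\Sigma\ge c]=2c.\tag{3}$$
We call it *extremal* if $\lambda'$ is as small as possible and, for this $\lambda'$, the mass $\nu(\{1\})$ is as large as possible.

**PROPOSITION 2.3.** — *Extremal solutions exist. All of them satisfy $\lambda'=\lambda$, $\nu(\{1\})=\lambda w$ and $\nu([0,1])=\lambda-\beta/w$.*

*Proof:* Let $Q$ be a fixed point for some $(\lambda',t)$. We use the usual invariant marking of the tree of mean $\lambda'$ (cf. [AB], [AS]). By Kolmogorov's theorem, the edges oriented towards the root carry marks $\xi$, independent and of law $Q$ in each generation, such that
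$$\xi(u,v)=[\tilde\xi(u,v)]_0^1,\qquad \tilde\xi(u,v)=1-t+\sum_{u'\sim u,\ u'\ne v}\xi(u',u).$$
The same relation defines the marks of the edges oriented away from the root. Seen from an edge, the marked tree is built from two independent copies of one object, so mass transport remains valid. Put
$$A=\Bigl\{v:\sum_{u\sim v}\xi(u,v)\ge t\Bigr\}.$$

For an edge $uv$, write $\tilde x,x$ for its marks towards $v$, and $\tilde y,y$ for those towards $u$. Then $v\in A$ means $\tilde y+x\ge1$, and $u\in A$ means $\tilde x+y\ge1$. Consequently,
$$\text{if }v\in A,\ \text{ then }u\in A\iff\tilde x\ge0 .$$
Let $\nu$ be $\lambda'$ times the law of $x$ restricted to the event $\tilde x\ge0$. It satisfies (2) with $t$ in place of $c$. Conversely, every such measure arises in this way, from
$$\lambda'Q=\nu+(\lambda'-\nu([0,1]))\delta_0 .$$
The event $o\in A$ is the event $\Sigma\ge t$. Given this event, $o$ has $N$ neighbours in $A$, and on average $\lambda'-\nu([0,1])$ neighbours outside $A$.

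Put $\Psi=\frac12\mathbb E[N;\Sigma\ge t]-t\,\mathbb P(\Sigma\ge t)$. By symmetry,
$$\mathbb E[N;\Sigma\ge t]=\lambda'\,\mathbb P(u,v\in A),\qquad \mathbb E[\Sigma;\Sigma\ge t]=\frac{\lambda'}2\,\mathbb E[x+y;\ u,v\in A].$$
The event $u,v\in A$ contains $\{x+y>1\}$ and is contained in $\{x+y\ge1\}$. Therefore
$$\Psi=\mathbb E(\Sigma-t)_+-\frac{\lambda'}2\,\mathbb E(x+y-1)_+ .$$
In particular $\Psi$ is continuous in $(Q,t)$. Similarly, $\mathbb E[\Sigma;\Sigma>t]=\frac{\lambda'}2\mathbb E[x+y;\ x+y>1]$, so $\Psi$ is also the expression maximized in theorem 2.1 (ii). Finally, dividing the edges inside $A$ according to $\Theta$, we get by mass transport
$$\Psi\le\mathbb E[\ell(o)-t;\ o\in A].\tag{4}$$

For a solution of density $c$ we have $t=c$, $\Psi=0$ and $\mathbb P(o\in A)=\nu(\{1\})/\lambda'>0$. By (4), $\bar\varrho(\lambda')\ge c$, so $\lambda'\ge\lambda$. If $\lambda'=\lambda$, then (4) forces $A\subset\{\ell=c\}$ almost surely, whence $\nu(\{1\})\le\lambda w$. If equality holds, then $A=\{\ell=c\}$, and so $\beta=w(\lambda-\nu([0,1]))$.

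It remains to attain these bounds. Let $t_j\uparrow c$ with $t_j<c$, and let $Q_j$ realize the maximum of theorem 2.1 (ii) for $(\lambda,t_j)$. By (4), the corresponding set $A$ contains $\{\ell>t_j\}$, so $\mathbb P(\Sigma_j\ge t_j)\ge w$. A weak limit point of the $Q_j$ is a fixed point for $(\lambda,c)$ with $\Psi=0$ and $\mathbb P(\Sigma\ge c)\ge w>0$. It yields the required solution. □

For an extremal solution $(\lambda,\nu)$ of density $c$, we set
$$s(c)=\nu([0,1])-(c-1)\log\nu(\{1\})-\log\lambda-c .\tag{5}$$
By the proposition,
$$s(c)=\lambda+\log w-c-\beta/w-c\log(\lambda w).\tag{6}$$
By lemma 2.2, $s$ is locally bounded on $(1,\infty)$.

## 3. Almost balanced graphs.

We keep $c$ and $\lambda$, and fix $t\in(1,c)$ which is not an atom of $\ell(o)$. Put
$$y_n=\lambda/n,\qquad \kappa=\lambda/2-\alpha_t-\beta_t .$$
Weighting graphs by $y_n^{|E|}$ gives $G(n,p)$ with $p/(1-p)=y_n$. With high probability this graph has $\lambda n/2+o(n)$ edges and $\exp(-\lambda)n+o(n)$ isolated vertices. None of these vertices lies in $T_t(G)$.

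We apply lemma 2.2 and theorem 2.1 (iii), and fix two integer statistics by the pigeonhole principle. This gives integers
$$k_n=w_tn+o(n),\qquad l_n=n-k_n,\qquad j_n=l_n-\exp(-\lambda)n+o(n),$$
and the following two families, for a suitable choice of the error terms.

- $\mathcal U_n$ consists of all heads on $[k_n]$ with $\alpha_tn+o(n)$ edges and $\varrho\le c+o(1)$.
- $\mathcal R_n$ consists of all tails of size $(k_n,l_n)$ with $\beta_tn+o(n)$ edges between $K$ and $L$, with $\kappa n+o(n)$ edges inside $L$, and with exactly $j_n$ non-isolated vertices in $L$.

The probability that the head and the tail of $G$ belong to these families is at least $n^{-O(1)}$. If $u_n$ and $r_n$ are the sums of $y_n^{|E|}$ over them, we thus have
$$\binom n{k_n}u_nr_n=\exp(\lambda n/2+o(n)).\tag{7}$$
Comparison with (1) gives
$$R(k_n,l_n,y_n)\le r_n\exp(o(n)).\tag{8}$$

**LEMMA 3.1.** — *If $l\ge j_n$, and if $k/k_n$ and $y/y_n$ lie in $[1/2,2]$, then, uniformly,*
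$$R(k,l,y)\ge r_n\Bigl(\frac k{k_n}\Bigr)^{\beta_tn}\Bigl(\frac y{y_n}\Bigr)^{(\beta_t+\kappa)n}\binom l{j_n}\binom{l_n}{j_n}^{-1}\exp(o(n)).$$

*Proof:* Being a tail depends only on the graph induced on $L$ and on the numbers $d_v$ of neighbours in $K$ of the vertices $v\in L$. It is not affected by isolated vertices. Choosing the set of non-isolated vertices accounts for the binomial coefficients.

For given data, there are $\prod_v\binom k{d_v}$ ways to choose the edges between $K$ and $L$. Since $d_v<t$, replacing $k_n$ by $k$ multiplies this product by $(k/k_n)^{\sum d_v}\exp(O(1))$. The remaining factor comes from the change of the edge weight. □

**LEMMA 3.2.** — *We have $\log r_n=\varphi n+o(n)$, where*
$$\varphi=(1-w_t)\bigl(\lambda+\log(1-w_t)\bigr)-\kappa .$$

*Proof:* Let $\delta>0$ be small and $|n'/n-1|\le2\delta$. We apply lemma 3.1 with $(k,l,y)=(k_{n'},l_{n'},y_{n'})$, and (8) at $n'$. The powers involving $\beta_t$ cancel, and we obtain
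$$\log r_{n'}\ge\log r_n-\kappa n\log\frac{n'}n+\log\binom{l_{n'}}{j_n}-\log\binom{l_n}{j_n}+o(n).$$
For $l$ between $l_n$ and $l_{n'}$,
$$\log\binom l{j_n}-\log\binom{l-1}{j_n}=\log\frac l{l-j_n}=\lambda+\log(1-w_t)+O(\delta)+o(1).$$
So $g(n)=\log r_n-\varphi n$ satisfies $g(n')\ge g(n)-C\delta^2n$ for large $n$, with $C$ independent of $\delta$.

For $n'=\lceil(1-\delta)n\rceil$ we may exchange $n$ and $n'$, which gives $|g(n')-g(n)|\le C\delta^2n$. Iterating the map $n\mapsto n'$ and summing a geometric series, we find
$$|g(n)|\le2C\delta n+O_\delta(1).$$
As $\delta$ is arbitrary, $g(n)=o(n)$. □

Substituting in (7), we get
$$\log u_n=(\lambda w_t+w_t\log w_t-\alpha_t-\beta_t)\,n+o(n).\tag{9}$$

The *weight* of a family $\mathcal H$ of graphs on $[n]$ is
$$W(\mathcal H)=\sum_{H\in\mathcal H}n^{-|E(H)|}.$$
It is at most $\exp(n/2)$. A graph on $n$ vertices is *$(c,\varepsilon)$-balanced* if, for all $S$,
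$$e(S)\le c|S|+\varepsilon n\qquad\text{and}\qquad e^*(S)\ge c|S|-\varepsilon n .$$
We put $b(n,m)=\frac1n\log(n^{-m}B(n,m))$, and define $b^*(n,m)$ in the same way from $B^*$.

**PROPOSITION 3.3.** —

(i) *If $k\to\infty$ and $m/k\to c$, then $\limsup b(k,m)\le s(c)$.*

(ii) *Let $\varepsilon>0$ and $0<a<1/2$. For all large $n$, there is an integer $n'\in[(1-2a)n,(1-a)n]$ such that the $(c,\varepsilon)$-balanced graphs on $[n']$ have weight at least $\exp((s(c)-\varepsilon)n')$.*

*Proof:* (i) Take $n=\lfloor k/w_t\rfloor$, so that $k=k_n+o(n)$. For large $k$, the balanced graphs in question are heads. Apply (1) with $k+l_n$ vertices and $y=y_n$, and bound $R(k,l_n,y_n)$ from below by lemma 3.1. In view of (7), this gives
$$B(k,m)\,y_n^m\le u_n\exp(o(n)).$$
Since $ky_n\to\lambda w_t$, formula (9) yields
$$\limsup b(k,m)\le\lambda+\log w_t-\frac{\alpha_t+\beta_t}{w_t}-c\log(\lambda w_t).$$
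By (6), the right side tends to $s(c)$ as $t\uparrow c$.

(ii) If $t>c-\varepsilon$, the members of $\mathcal U_i$ are $(c,\varepsilon)$-balanced for large $i$. By (9),
$$\frac1{k_i}\log W(\mathcal U_i)\longrightarrow\lambda+\log w_t-\frac{\alpha_t+\beta_t}{w_t}-\frac{\alpha_t}{w_t}\log(\lambda w_t).$$
This limit also tends to $s(c)$ as $t\uparrow c$. Since $k_i\sim w_ti$, we may take for $n'$ one of the $k_i$. □

## 4. Repairing an almost balanced graph.

Let $H=(V,E)$ be a graph. A set $U\subset V$ is *$\gamma$-admissible* if
$$e(S)\le\gamma|S|\le e^*(S)\qquad\text{for all }S\subset U,$$
the edges being counted in $H$. It is *strictly $\gamma$-admissible* if both inequalities are strict for $S\ne\emptyset$. We first find a large admissible set, and then complete it to many balanced graphs.

**LEMMA 4.1.** — *Let $p,q$ be positive integers, and let $f$ be one of the functions*
$$f_+(S)=p|S|-q\,e(S),\qquad f_-(S)=q\,e^*(S)-p|S| .$$

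(i) *There is a set $X$ with $|X|\le-\min f$ such that $f\ge0$ on the subsets of $V\setminus X$.*

(ii) *Suppose that $f\ge0$ on the subsets of $U$, and that $U$ contains at most $j$ pairwise disjoint non-empty sets on which $f$ vanishes. For each integer $J\ge1$, there is a set $Y$ with $|Y|\le j+|U|/J$ such that $f(S)\ge|S|/J$ for all $S\subset U\setminus Y$.*

*Proof:* (i) The function $f$ is submodular and takes integer values. If its minimum is negative, it has a non-empty smallest minimizer. Removing one vertex of this set from the ground set raises the minimum by at least $1$. We repeat this step.

(ii) We construct a digraph on $U\cup\{\infty\}$ in which exactly $f(S)$ arcs leave each $S\subset U$. Replace each edge by $q$ parallel copies.

For $f_+$, Hall's theorem allows us to orient the copies inside $U$ with all outdegrees at most $p$. We add arcs to $\infty$ until these outdegrees are equal to $p$.

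For $f_-$, we merge $V\setminus U$ into $\infty$. By Hall's theorem, the copies meeting $U$ can be oriented so that each $v\in U$ has indegree $d(v)\ge p$. We add $d(v)-p$ arcs from $v$ to $\infty$. The number of arcs leaving $S$ is then
$$q\,e^*(S)-\sum_{v\in S}d(v)+\sum_{v\in S}(d(v)-p)=f_-(S).$$
We discard the arcs starting at $\infty$.

In both cases, at most $j$ strong components in $U$ have no outgoing arc. Choose a root in each of them and put it in $Y$. There is a spanning forest directed towards these roots and $\infty$.

As long as some vertex of $U$ has at least $J$ descendants in the forest, itself included, choose one such vertex whose proper descendants all have fewer. Put it in $Y$, and delete it together with its descendants. This happens at most $|U|/J$ times.

From each vertex of $U\setminus Y$, follow the original forest until $Y\cup\{\infty\}$ is reached. By construction, each arc lies on fewer than $J$ of these paths. If $S\subset U\setminus Y$, every path starting in $S$ must leave $S$. Hence $|S|\le Jf(S)$. □

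The next construction spreads edges evenly along a cycle, a device familiar from the constructions of balanced graphs in [GRR] and [RV].

**LEMMA 4.2.** — *Let $\gamma=m/n$ lie in a fixed compact subset of $(1,\infty)$, and let $n$ be large. Let $U$ be $\gamma$-admissible in $H$, with $|U|=n-k$ and $3\le k\le n/2$. Suppose that at most $\frac{\gamma-1}{\gamma+2}k$ edges leave $U$. Let $K$ be a set of $k$ new vertices. Then at least*
$$n^{m-e(U)}\exp\bigl(-Ck\log(3n/k)\bigr)$$
*balanced graphs on $U\sqcup K$ with $m$ edges induce $H[U]$ on $U$, where $C$ depends only on the compact set. If $U$ is strictly $\gamma$-admissible, the same bound holds for strictly balanced graphs.*

*Proof:* We call the edges leaving $U$ *stubs*, and forget their outer ends. At any vertex with more than $\lfloor\gamma\rfloor+1$ stubs, we keep only that many. This preserves admissibility and strict admissibility. Indeed, if $S_0\subset S$ is the set of vertices which lost stubs, at least $e^*(S\setminus S_0)+(\lfloor\gamma\rfloor+1)|S_0|$ edges still meet $S$. Let $P\le k$ be the number of remaining stubs.

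Divide each edge inside $U$ between its ends, and let each stub give a share in $[0,1]$ to its inner end. By the max-flow min-cut theorem, the resulting load vectors form the polytope
$$\Bigl\{z\in\mathbb R^U:\ e(S)\le\sum_{v\in S}z_v\le e^*(S)\ \text{ for all }S\subset U\Bigr\}.$$
So we may choose shares which make all loads equal to $\gamma$. In the strict case this load vector is an interior point, and we may choose all shares in $(0,1)$.

To each stub we attach a *token*, whose size is the unused part of that stub. We add $h=m-e(U)-P-k$ *unit tokens*, of size $1$. The total size is
$$P-(\gamma|U|-e(U))+h=(\gamma-1)k .$$
In particular $(\gamma+1)P\le h\le\gamma k$. We arrange all tokens in a row, with the stubs in fixed positions separated by at least $\lceil\gamma\rceil$ unit tokens. The order of the stubs among these positions is arbitrary.

Number $K$ arbitrarily as $v_1,\dots,v_k$, and join these vertices in a cycle. Place each token on $v_i$, where $i\ge1$ is the least integer such that the sum of the sizes up to and including that token is at most $(\gamma-1)i$. Each $v_i$ gets at most one stub and at most $\gamma$ unit tokens.

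Attach each stub to the vertex holding its token. For each unit token on $v_i$, join $v_i$ to any vertex of $U$ not yet adjacent to it, and give this edge entirely to $v_i$. We obtain a simple graph with $m$ edges.

Let $\delta_i$ be $(\gamma-1)i$ minus the total size of the tokens on $v_1,\dots,v_i$. Then $0\le\delta_i<1$ and $\delta_0=\delta_k=0$. For a small $\eta>0$, give the share $\delta_i+\eta$ of the cycle edge $v_iv_{i+1}$ to $v_i$, indices being taken modulo $k$. The load of $v_i$ is
$$(\gamma-1-\delta_i+\delta_{i-1})+(\delta_i+\eta)+(1-\delta_{i-1}-\eta)=\gamma .$$
All loads being $\gamma$, the graph is balanced.

In the strict case, each component of $H[U]$ has a stub. The edges with shares in $(0,1)$ therefore form a connected spanning subgraph. Every non-empty proper set $S$ receives a positive share of some edge leaving it, so $e(S)<\gamma|S|$.

We have made at least $k!\,P!\,(n/3)^h$ choices. They can be recovered from the graph once we know the numbering of the cycle, the order of the at most $\gamma+1$ edges from each $v_i$ to $U$, and the order of the stubs at each vertex of $U$. So each graph arises at most $\exp(O(k))$ times. The bound follows from $k+P+h=m-e(U)$ and from
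$$i!\ge n^i\exp(-k\log(3n/k))\qquad(0\le i\le k).\qquad□$$

**PROPOSITION 4.3.** — *Let $c>1$ and $\delta>0$. There are $a,\varepsilon\in(0,\delta)$ with the following property for large $n$. Let $\gamma=m/n$ satisfy $|\gamma-c|\le\varepsilon$, let $(1-2a)n\le n'\le(1-a)n$, and let $\mathcal H$ be a family of $(c,\varepsilon)$-balanced graphs on $[n']$. Then*
$$W(\mathcal H)\le\exp\bigl((b^*(n,m)+\delta)n\bigr)+\exp(-n/\delta)$$
*in each of the following cases:*

(a) *$c$ is irrational;*

(b) *$c$ is rational and $\gamma<c$;*

(c) *$c$ is rational, $\gamma\ge c$, and in each member of $\mathcal H$ we have $e^*(S)>c|S|$ for all non-empty proper sets $S$.*

*If $\gamma=c$, the inequality holds with $b$ in place of $b^*$, without further hypothesis.*

*Proof:* We choose $a$ small, then $\zeta\in(0,a)$ small, then $\varepsilon$ small. Put $a'=a(c-1)/(2c+6)$. We first discard two kinds of graphs.

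- Those in which some set of at most $\zeta n$ vertices meets at least $a'n$ edges. Their weight is at most $2^n\exp(n/2)(3\zeta/a')^{a'n}$.
- Those containing at least $\zeta n/4$ disjoint sets with $e(S)>|S|$. At least $\zeta n/8$ of these sets have at most $8/\zeta$ vertices. The choices of such a set and of $|S|+1$ edges inside it have total weight $O_\zeta(1/n)$. So these graphs have weight at most $\exp(n/2)\,O_\zeta(1/n)^{\zeta n/8}$.

For small $\zeta$ and large $n$, the discarded weight is at most $\exp(-n/\delta)$.

We claim that each remaining graph has a $\gamma$-admissible set $U$ omitting at most $\zeta n$ vertices, and that $U$ can be taken strictly admissible in cases (a), (b), (c).

If $c$ is irrational, choose fractions $p/q<c<p'/q'$ such that $qc-p$ and $p'-q'c$ are less than $\zeta/4$. For small $\varepsilon$ we have $p/q<\gamma<p'/q'$. Moreover, $f_+$ for $(p,q)$ and $f_-$ for $(p',q')$ are both at least $-\zeta n/2$. The claim follows from lemma 4.1 (i).

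Let now $c=p/q$. Put $J=\lceil4/\zeta\rceil$, and assume that $\varepsilon<1/(qJ)$ and $2q\varepsilon\le\zeta/8$. Lemma 4.1 (i), applied to $f_+$ and $f_-$, gives a $c$-admissible set omitting at most $\zeta n/8$ vertices. This suffices for the last assertion of the proposition.

The non-empty sets with $f_+=0$ satisfy $e(S)>|S|$. By lemma 4.1 (ii), after removing at most $\zeta n/2$ further vertices, we have
$$e(S)\le\Bigl(c-\frac1{qJ}\Bigr)|S|<\gamma|S|$$
for every non-empty set $S$ of remaining vertices. This settles case (b). In case (c), we also apply lemma 4.1 (ii) to $f_-$, with $j=1$. After removing at most $1+\zeta n/4$ more vertices, we have
$$e^*(S)\ge\Bigl(c+\frac1{qJ}\Bigr)|S|>\gamma|S| .$$
The claim is proved.

There are $\exp(O(a\log(1/a))n)$ possibilities for $U$. Fix one, and put $K=[n]\setminus U$. Then $an\le|K|\le3an$, and fewer than $a'n$ edges leave $U$. So lemma 4.2 applies.

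The graphs on $[n']$ which induce a given graph on $U$ have total weight at most
$$(n')^{-e(U)}\exp(\zeta n)\le n^{-e(U)}\exp(O(a)n),$$
since $e(U)\le m$. Distinct graphs on $U$ have distinct completions. Hence the sum of $n^{-e(U)}$ over those which occur is at most
$$n^{-m}B^*(n,m)\exp\bigl(O(a\log(1/a))n\bigr),$$
with $B$ in place of $B^*$ for the last assertion. The implied constants depend only on $c$, so it suffices to take $a$ small enough. □

## 5. Application to balanced graphs.

**THEOREM 5.1.** — *Let $s$ be the function on $(1,\infty)$ defined by* (5).

(i) *The function $s$ is left continuous and has right limits $s(c+)$. It is continuous at every irrational $c$, and $s(c+)<s(c)$ at every rational $c$.*

(ii) *Uniformly for $\gamma=m/n$ in a compact subset of $(1,\infty)$,*
$$B(n,m)=n^m\exp\bigl(s(\gamma)n+o(n)\bigr),\qquad B^*(n,m)=n^m\exp\bigl(s(\gamma+)n+o(n)\bigr).$$

(iii) *For every real $c>1$,*
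$$M(n;c)=n^{cn}\exp\bigl(s(c)n+o(n)\bigr).$$

*Proof:* Consider a sequence of pairs $(n,m)$ with $n\to\infty$ and $m/n\to c$. Proposition 3.3 (i) bounds $b(n,m)$ from above. For a lower bound, we apply proposition 4.3 to the family of proposition 3.3 (ii), and let $\delta\to0$. This gives
$$\begin{aligned}b(n,m)&\to s(c)&&\text{if $c$ is irrational or }m/n\le c,\\ b^*(n,m)&\to s(c)&&\text{if $c$ is irrational or }m/n<c.\end{aligned}\tag{10}$$
In particular, $s(c)=\lim b(n,\lfloor cn\rfloor)$ for every $c$.

Given $c_j\to c$, choose $n_j\to\infty$ so fast that $b(n_j,\lfloor c_jn_j\rfloor)-s(c_j)\to0$. Then (10) shows that $s$ is left continuous, and continuous at irrational points.

Let now $c$ be rational, and let $m/n\to c$ with $m/n\ge c$. Denote by $s^-$ and $s^+$ the lower and upper limits of $s(x)$ as $x\downarrow c$. They are finite. Given $\delta$, we use case (c) of proposition 4.3 in two ways.

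First, choose $x\in(c,c+\varepsilon)$ with $s(x)>s^+-\delta$. Take for $\mathcal H$ the balanced graphs with $n'=\lfloor(1-a)n\rfloor$ vertices and $\lfloor xn'\rfloor$ edges. Letting $\delta\to0$, we get
$$\liminf b^*(n,m)\ge s^+ .$$

Next, take for $\mathcal H$ the graphs on $[n]$ with $m$ edges which are balanced if $m/n>c$, and strictly balanced if $m/n=c$. Choose $x\in(c,c+\varepsilon)$ with $s(x)<s^-+\delta$. Repair these graphs to graphs with $n''=\lceil n/(1-a)\rceil$ vertices and $\lfloor xn''\rfloor$ edges. Letting $\delta\to0$, we get
$$\limsup\frac1n\log W(\mathcal H)\le s^- .$$
Hence $s^-=s^+$, so $s(c+)$ exists, and
$$b(n,m)\to s(c+)\ \text{ if }m/n>c,\qquad b^*(n,m)\to s(c+)\ \text{ if }m/n\ge c.\tag{11}$$

Any sequence of densities in a compact set has a subsequence which converges to some $c$ and stays below $c$, equal to $c$, or above $c$. Along such a subsequence, (10) and (11) show that $b(n,m)-s(\gamma)$ and $b^*(n,m)-s(\gamma+)$ tend to $0$. This proves (ii).

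We next prove that $s$ jumps at $c=p/q$. Start with a strictly balanced graph with $n_0$ vertices and $cn_0$ edges, which we call the *core*. Add $j=\lfloor\delta n_0\rfloor$ disjoint paths $v_1\dots v_q$. Put $\tau_0=0$ and $\tau_i=\lfloor(c-1)i\rfloor+1$ for $1\le i\le q$, and join each $v_i$ to $\tau_i-\tau_{i-1}$ vertices of the core. Each path brings $q$ vertices and $p$ edges.

Give the edges to the core entirely to the paths, and give to $v_i$ a share of $v_iv_{i+1}$ equal to the fractional part of $(c-1)i$. Every $v_i$ then has load $c$. So the new graph, on $n=n_0+qj$ vertices, is balanced.

Its sets with $e(S)=c|S|$ are closed under intersection. Every non-empty one meets the core, because $c>1$, and therefore contains the core. The core is thus determined by the graph.

There are $n!/(n_0!\,j!)$ ways to choose the directed paths, and $n^{(p-q+1)j}\exp(O(j))$ ways to attach them. Each graph arises at most $2^j$ times. Hence
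$$B(n,cn)\ge B^*(n_0,cn_0)\,n^{pj}\,(n/j)^j\exp(-O(j)).$$
By (ii), this gives
$$(1+q\delta)\,s(c)\ge s(c+)+\delta\log(1/\delta)-O(\delta).$$
For small $\delta$ we conclude that $s(c)>s(c+)$, which completes (i).

The lower bound in (iii) follows from $M(n;c)\ge B(n,\lfloor cn\rfloor)$. For the upper bound, fix $\delta$ and take $a,\varepsilon$ from proposition 4.3. The graphs on $[n]$ with fewer than $(c-\varepsilon)n$ edges number at most $n^{(c-\varepsilon)n}\exp(n/2)$, which is negligible.

Let $\mathcal H$ consist of the other graphs with $\varrho\le c$. They are $(c,\varepsilon)$-balanced, because $e^*(S)=|E|-e(V\setminus S)$. Repair them to graphs with $n''=\lceil n/(1-a)\rceil$ vertices and $\lfloor cn''\rfloor$ edges. By proposition 4.3 and (10),
$$|\mathcal H|\le n^{cn}W(\mathcal H)\le n^{cn}\exp\bigl((s(c)+O(\delta))n\bigr)$$
for small $\delta$ and large $n$. □

Dividing by the number of all graphs with $m$ edges, we obtain:

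**COROLLARY 5.2.** — *Uniformly for $\gamma=m/n$ in a compact subset of $(1,\infty)$, the random graph $G(n,m)$ is balanced with probability*
$$\exp\bigl((s(\gamma)-\gamma+\gamma\log(2\gamma))\,n+o(n)\bigr).$$
*At a fixed rational density $c>1$, only an exponentially small proportion of the balanced graphs are strictly balanced.* □

## 6. The case of integral densities.

Let $k\ge2$ be an integer. The graphs with $\varrho\le k$ are those which can be oriented with all outdegrees at most $k$. For $z>0$, put
$$\pi_i(z)=\exp(-z)\frac{z^i}{i!},\qquad \Pi_i(z)=\sum_{j\ge i}\pi_j(z).$$
The ratio $z\Pi_k(z)/\Pi_{k+1}(z)$ is the mean of a Poisson variable conditioned to exceed $k$, and it increases from $k+1$ to infinity. So there is a unique $z>0$ with
$$z\,\Pi_k(z)=2k\,\Pi_{k+1}(z).$$

**THEOREM 6.1.** — *For this value of $z$,*
$$s(k)=z+k\,\frac{\pi_k(z)}{\Pi_k(z)}+\log\Pi_k(z)-k-k\log z .$$

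*Proof:* By [CSW] and [FR], the threshold for $\varrho(G(n,\lambda/n))\le k$ is the point where the $(k+1)$-core has average degree $2k$. Explicitly, $\lambda=\bar\varrho^{-1}(k)$ equals $z/\Pi_k(z)$, and $z$ is the largest root of $x=\lambda\Pi_k(x)$.

The measure $\nu=z\,\delta_1+\lambda\pi_{k-1}(z)\,\delta_0$ satisfies (2). Its mass at $0$ is $k\pi_k/\Pi_k$, and
$$\Pi_k\cdot\mathbb E[N\mid\Sigma\ge k]=k\pi_k+z\Pi_{k-1}=2k\pi_k+z\Pi_k=2k\,\Pi_k .$$
So (3) holds too.

The map defining the fixed points for $(\lambda,k)$ preserves the stochastic order. Its iterates, started from $\delta_1$, are Bernoulli laws whose parameters decrease to $z/\lambda$. Every solution with this $\lambda$ therefore has mass at most $z$ at $1$. Thus $(\lambda,\nu)$ is extremal, and we substitute it in (5). □

For $k=2$ we find $z\approx2.688$ and $s(2)\approx-0.922$. So there are $n^{2n}(C_1+o(1))^n$ graphs on $[n]$ of maximum average degree at most $4$, where $C_1\approx0.398$. A random graph with $2n$ edges is balanced with probability $(C_2+o(1))^n$, where $C_2\approx0.861$.

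&nbsp;

[AB] D. ALDOUS and A. BANDYOPADHYAY. — A survey of max-type recursive distributional equations, *Ann. Appl. Probab.* **15** (2005), 1047–1110.

[AS] V. ANANTHARAM and J. SALEZ. — The densest subgraph problem in sparse random graphs, *Ann. Appl. Probab.* **26** (2016), 305–327.

[BBW] J. BALOGH, B. BOLLOBÁS and D. WEINREICH. — The penultimate rate of growth for graph properties, *European J. Combin.* **22** (2001), 277–289.

[BCLSS] B. BARAK, C.-N. CHOU, Z. LEI, T. SCHRAMM and Y. SHENG. — (Nearly) efficient algorithms for the graph matching problem on correlated random graphs, arXiv:1805.02349.

[CSW] J. CAIN, P. SANDERS and N. WORMALD. — The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation, *Proc. SODA* (2007), 469–476.

[CMS] A. COJA-OGHLAN, C. MOORE and V. SANWALANI. — Counting connected graphs and hypergraphs via the probabilistic method, *Random Structures Algorithms* **31** (2007), 288–329.

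[DD] J. DING and H. DU. — Detection threshold for correlated Erdős–Rényi graphs via densest subgraphs, arXiv:2203.14573.

[ER] P. ERDŐS and A. RÉNYI. — On the evolution of random graphs, *Publ. Math. Inst. Hungar. Acad. Sci.* **5** (1960), 17–61.

[FR] D. FERNHOLZ and V. RAMACHANDRAN. — The $k$-orientability thresholds for $G_{n,p}$, *Proc. SODA* (2007), 459–468.

[GRR] E. GYŐRI, B. ROTHSCHILD and A. RUCIŃSKI. — Every graph is contained in a sparsest possible balanced graph, *Math. Proc. Cambridge Philos. Soc.* **98** (1985), 397–401.

[Ha] B. HAJEK. — Performance of global load balancing by local adjustment, *IEEE Trans. Inform. Theory* **36** (1990), 1398–1414.

[HH] S. M. HASSAN and S. HUSSAIN. — Balanced graphs and a Brooks-type theorem for the maximum average degree, arXiv:2402.06803.

[HZ] T. HERSHKO and M. ZHUKOVSKII. — First order distinguishability of sparse random graphs, arXiv:2405.09146.

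[LR] G. LAUMON and M. RAPOPORT. — The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve, *Internat. J. Math.* **7** (1996), 29–45.

[Qu] D. QUILLEN. — Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* **28** (1978), 101–128.

[Re] M. REINEKE. — The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli, *Invent. Math.* **152** (2003), 349–368.

[RV] A. RUCIŃSKI and A. VINCE. — Strongly balanced graphs and random graphs, *J. Graph Theory* **10** (1986), 251–264.

[Za] D. ZAGIER. — Elementary aspects of the Verlinde formula and of the Harder–Narasimhan–Atiyah–Bott formula, *Israel Math. Conf. Proc.* **9** (1996), 445–462.
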